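\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}

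\title[Singular vectors for all nonisotropic roots]{Singular vectors in Verma modules of basic Lie superalgebras for all nonisotropic roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every basic Lie superalgebra, every simple system and every positive nonisotropic root $\ga$, we give a formula for a nonzero singular vector of weight $s_\ga\la-\rho$ in the Verma module of highest weight $\la-\rho$. It holds for all $\la$ satisfying the usual integrality condition. We determine when the resulting homomorphism is injective. We also show that the dimension of $\Hom(M(s_\ga\la),M(\la))$ is unbounded, already for the standard simple systems of the orthosymplectic superalgebras. This answers questions of Sale and Musson.
\end{abstract}

\maketitle

\section{Introduction}

Write $M(\la)$ for the Verma module of highest weight $\la-\rho$. Over a complex semisimple Lie algebra, if $\ga$ is a positive root and $\langle\la,h_\ga\rangle$ is a positive integer, then there is a nonzero homomorphism $M(s_\ga\la)\to M(\la)$. It is injective and unique up to a scalar (cf. \cite{V,BGG}). Shapovalov \cite{Sh} constructed the corresponding singular vector as a polynomial function of $\la$, and Malikov, Feigin and Fuchs \cite{MFF} wrote it as a product of complex powers of simple root vectors.

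Now let $\g$ be a basic Lie superalgebra and $\ga$ a positive nonisotropic root which is not twice a root. Suppose that $\langle\la,h_\ga\rangle$ is a positive integer, odd if $\ga$ is odd. A nonzero homomorphism $M(s_\ga\la)\to M(\la)$ still exists, by the determinant and density argument of Kac and Kazhdan \cite{KK} (see \cite[\S1]{Sa}). That argument gives no formula. Musson \cite{M,M1,M2} extended Shapovalov's construction to the roots in the $W'$-orbit of a simple root, where $W'$ is generated by the nonisotropic simple reflections. Cheng and Wang \cite{CW1} found a formula for the remaining root of $D(2|1;\zeta)$ with its standard simple system. Sale \cite{Sa} treated one further $W'$-orbit in each of six situations, which we recall in \S\ref{ss:cases}. For isotropic roots, which we do not consider, see \cite{M1,LLW}.

In three of Sale's six situations one orbit is still missing \cite[Remark 4.2]{Sa}, and his formulas do not cover other simple systems. He also left open whether $\Hom(M(s_\ga\la),M(\la))$ is one dimensional \cite[Remark 4.3]{Sa}. More generally, Musson \cite[\S2]{M1} asked whether $\dim\Hom(M(\mu),M(\la))\le1$ for all $\mu$ and $\la$.

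The goal of this paper is to give a formula with no restriction on $\g$, on the simple system, on $\ga$ or on $\la$, and to answer these two questions. We define a vector $u(\la)$ by a single word in root vectors, and an integer $k(\la)$ by counting roots. Our results are as follows.
\begin{enumerate}
\item The vector $u(\la)$ is nonzero if and only if $k(\la)=0$. For every $\la$, the $k(\la)$-th derivative of $u$ in a fixed direction is a nonzero singular vector of weight $s_\ga\la-\rho$ (Theorem \ref{thm:main}). In the classical types we give $k(\la)$ in closed form (Proposition \ref{prop:k}).
\item The derivative cannot be avoided. If $k(\la)>0$, then every polynomial formula vanishes at $\la$, and $\dim\Hom(M(s_\ga\la),M(\la))\ge2$. This happens for two of the three missing orbits. We also determine when our homomorphism is injective (Theorem \ref{thm:hom}).
\item For the six roots at which Sale gives a closed formula, the space of homomorphisms is one dimensional. In each of the four orthosymplectic families of \cite[Theorem 4.1]{Sa}, however, its dimension is unbounded as the rank grows (Theorem \ref{thm:dim}). So both questions have a negative answer.
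\end{enumerate}

The two steps that build $u(\la)$ are known. The nonisotropic step is Shapovalov's, written with the complex powers of \cite{MFF}. The isotropic step is conjugation by an odd reflection. It was proposed by Serganova, as reported in \cite[Remark 4.4]{Sa}, and is used by Musson in \cite[Corollary 9.3.6]{M} and \cite[Example 2.5]{M2}. The difficulty, pointed out in \cite{Sa}, is to decide whether the result is zero. We do this by passing to Whittaker coinvariants (cf. \cite{Ko,B,BG}), where all the steps, including the complex powers, become finite matrices with polynomial entries. The relations among these matrices (Lemma \ref{lem:gallery}) extend to even walls Hirota's description \cite{H} of composites of odd reflections. For a related injectivity criterion in type I, see \cite{CM}.

The paper is organized as follows. In \S\ref{S2} we fix notation, define $u(\la)$ and $k(\la)$, and specialize to the classical types. In \S\ref{S3} we prove the main theorem. In \S\ref{S4} we study the spaces of homomorphisms.

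\section{Preliminaries and the Formula for Singular Vectors}\label{S2}

\subsection{Chambers and Verma modules}
Let $\g$ be $\gl(m|n)$, $\osp(l|2m)$, $D(2|1;\zeta)$, $F(3|1)$ or $G(3)$. It has a Cartan subalgebra $\h$, roots $\Phi=\Phi_0\cup\Phi_1$, a Weyl group $W$ and a nondegenerate invariant form. For a nonisotropic root $\al$, the coroot $h_\al$ is given by $\langle\mu,h_\al\rangle=2(\mu,\al)/(\al,\al)$. A weight is \emph{typical} if it is orthogonal to no isotropic root. Fix the positive even roots $\Phi_0^+$ and root vectors $e_\al$, $\al\in\Phi$, and put $f_\al=e_{-\al}$. We arrange that $f_{2\al}=f_\al^2$ if $\al$ is odd and $2\al\in\Phi_0^+$. Singular vectors are nonzero by definition, and homomorphisms need not preserve parity. The standard facts in this subsection can be found in \cite{CW2,M}.

The kernels of the roots in $\Hom_\R(\R\Phi,\R)$ are the \emph{walls}, and the components of their complement are the \emph{chambers}. A root \emph{separates} two chambers if its wall does. A chamber $C$ has positive roots $\Phi^+(C)$, a Weyl vector $\rho_C$ and a simple system $\Pi(C)$. The walls bounding $C$ are those of its simple roots, and $(\rho_C,\al)=\frac12(\al,\al)$ for $\al\in\Pi(C)$. Call $C$ \emph{dominant} if $\Phi_0^+\subset\Phi^+(C)$. There is a unique $w_C\in W$ such that $w_CC$ is dominant.

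A dominant chamber $B$ gives a decomposition $\g=\n_B^-\oplus\h\oplus\n_B^+$, and up to conjugacy all triangular decompositions arise in this way. Let $M_B(\la)$ be the Verma module of highest weight $\la-\rho_B$, with highest weight vector $v^+$. We drop $B$ from the notation when it is fixed. A root $\al\in\Pi(B)$ gives one of two elementary maps.

If $\al$ is nonisotropic, the chamber adjacent to $B$ across $\al$ is $s_\al B$. When $p=\langle\la,h_\al\rangle$ is a positive integer, odd if $\al$ is odd, there is an embedding
\begin{equation}\label{even}
M_B(s_\al\la)\to M_B(\la),\qquad v^+\mapsto f_\al^pv^+ .
\end{equation}
If $\al$ is isotropic, the adjacent chamber $B'$ is dominant and $\rho_{B'}=\rho_B+\al$. For every $\la$ there is a homomorphism
\begin{equation}\label{odd}
M_{B'}(\la)\to M_B(\la),\qquad v^+\mapsto f_\al v^+ .
\end{equation}
The map in the other direction sends $v^+$ to $e_\al v^+$. Both composites equal $(\la,\al)$ times a nonzero constant.

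\subsection{The vector $u(\la)$}\label{ss:formula}
Let $B$ be dominant, and let $\ga\in\Phi^+(B)$ be nonisotropic and not twice a root. Fix a positive integer $N$, odd if $\ga$ is odd, and put
\[ H=\{\la\in\h^*\mid\langle\la,h_\ga\rangle=N\}. \]

Let $\al\in\Pi(B)$ be nonisotropic. Put $f=f_\al$ if $\al$ is even and $f=f_{2\al}$ if $\al$ is odd. For $X\in U(\n^-)$ and $a,b\in\C$ with $a+b\in\Z$, define
\begin{equation}\label{power}
f^aXf^b=\sum_{j\ge0}\binom aj(\ad f)^j(X)\,f^{a+b-j}\ \in\ U(\n^-)[f^{-1}].
\end{equation}
The sum is finite, and it is the ordinary product when $a\in\Z$. For $z\in\C$ we write
\[ f_\al^{[z]}=f^z\quad(\al\text{ even}),\qquad f_\al^{[z]}=f_\al f^{(z-1)/2}=f^{(z-1)/2}f_\al\quad(\al\text{ odd}). \]

We define $\theta_{B,\ga}(\la)$ for $\la\in H$. If $\ga\in\Pi(B)$, then $\theta_{B,\ga}(\la)=f_\ga^N$. Otherwise choose $\al\in\Pi(B)$ with $\langle\al,h_\ga\rangle>0$, which is possible because $\langle\ga,h_\ga\rangle=2$. If $\al$ is nonisotropic, put
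\begin{equation}\label{R1}
\theta_{B,\ga}(\la)=f_\al^{[q-p]}\,\theta_{B,s_\al\ga}(s_\al\la)\,f_\al^{[p]},\qquad p=\langle\la,h_\al\rangle,\quad q=N\langle\ga,h_\al\rangle .
\end{equation}
If $\al$ is isotropic, let $\theta_{B,\ga}(\la)$ be the element of $U(\n_B^-)$ such that, in $M_B(\la)$,
\begin{equation}\label{R2}
\theta_{B,\ga}(\la)v^+=e_\al\,\theta_{B',\ga}(\la)\,f_\al v^+ .
\end{equation}
We define a vector
\[ u(\la):=\theta_{B,\ga}(\la)v^+\in M(\la). \]
Thus $u(\la)$ is a word in root vectors, with the $N$-th power of one root vector in the middle, to be expanded from the middle outwards. We will see that $\theta_{B,\ga}(\la)$ lies in $U(\n^-)$, is polynomial in $\la$, and depends on the choices only through a constant factor.

\subsection{The integer $k(\la)$}\label{ss:k}
Let $\fk$ be the simple ideal of $\g_0$ which has $\ga$ or $2\ga$ as a root. No isotropic root lies in the span of the roots of $\fk$. So we may fix $\xi\in\h^*$ which is orthogonal to all roots of $\fk$ and to no isotropic root. Note that $H+\C\xi=H$.

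Let $\la\in H$. Let $\Phi_\la$ be the set of roots orthogonal to $\la$, and let $\Psi$ be the set of roots $\eta\in\Phi_\la$ of $\fk$ with $\eta/2\notin\Phi$. This is a root system, with Weyl group $W_\Psi$. The orbit $W_\Psi s_\ga B$ therefore contains a unique chamber $B^*$ which no root of $\Psi$ separates from $B$. For a chamber $C$, let $\ell(C)$ be the number of isotropic roots in $\Phi_\la\cap\Phi^+(B)$ which separate $C$ from $B$. Put
\begin{equation}\label{defk}
k(\la):=\tfrac12\bigl(\ell(s_\ga B)-\ell(B^*)\bigr).
\end{equation}
We will see that this is a nonnegative integer. It is zero if $\la$ is typical or $\Psi=\emptyset$, and in particular whenever $\fk$ has rank one. We define a vector
\begin{equation}\label{tildeu}
\tilde u(\la):=\Bigl(\frac{d}{dt}\Bigr)^{k(\la)}\theta_{B,\ga}(\la+t\xi)\Big|_{t=0}\,v^+ ,
\end{equation}
which will turn out to be singular of weight $s_\ga\la-\rho$ for every $\la\in H$.

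\subsection{$\g=\gl(m|n)$ and $\g=\osp(l|2m)$}\label{ss:classical}
Pick a generic point $x\in B$, viewed as a real diagonal matrix. List the coordinates $\del_p,\ep_q$ as $\om_1,\om_2,\dots$ so that the values $x_i=\om_i(x)$ decrease. In the orthosymplectic case we replace $\ep_q$ by $-\ep_q$ where needed, so that all $x_i$ are positive. Call a coordinate \emph{white} if it is of the same kind ($\del$ or $\ep$) as those occurring in $\ga$, and \emph{black} otherwise. For $\xi$ we can take the sum of the black coordinates.

\begin{prop}\label{prop:k}
We have $k(\la)=0$ unless $\g$ is orthosymplectic, $\ga=\om_i+\om_j$ with $i<j$, and $(\la,\om_i)(\la,\om_j)=0$. In that case let $Z$ be the list of those $\om_r$ with $r>j$ and $(\la,\om_r)=0$, in order of increasing $r$.
\begin{enumerate}
\item[(a)] If $l$ is even and the $\del$'s are white, or $l$ is odd and the $\ep$'s are white, then $k(\la)$ is the number of black members of $Z$.
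\item[(b)] Otherwise $k(\la)$ is the number of black members of $Z$ which precede some white member of $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\fk$ has rank one, both sides vanish. So assume that the roots of $\fk$ are all the even roots in the white coordinates. Let $x'=s_\ga x$, and let $x^*\in B^*$ be its $W_\Psi$-conjugate. The points $x,x',x^*$ have the same black coordinates. Group the vectors $\om_r$ (the vectors $\pm\om_r$ for $\osp$) into blocks according to their inner product with $\la$. The isotropic roots in $\Phi_\la$ are the differences of a white and a black member of one block. So $k(\la)$ is a sum of contributions from the black coordinates.

Consider any block for $\gl$, or a block with nonzero inner product for $\osp$. The group $W_\Psi$ permutes its white members. Those whose values change from $x$ to $x'$ all move in the same direction, since otherwise $\ga$ would be a difference of two of them and $N$ would be zero. Hence the number of white members passing a given black value $b$ equals the absolute value of the change in the number of white values above $b$. The same is true from $x$ to $x^*$, because the white members have the same order at these two points. So the block contributes nothing.

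There remains the zero block for $\osp$. At most one white coordinate in it moves, and if it stays positive the same argument applies. Otherwise $\ga=\om_i+\om_j$, and one white value changes from $x_i$ to $-x_j$ or from $x_j$ to $-x_i$. Write $[\,\cdot\,]$ for $1$ or $0$ according as a condition holds or fails. A black coordinate of this block with value $b$ contributes $[x_j<b<x_i]+2[b<x_j]$ to $\ell(s_\ga B)$.

In case (a), $W_\Psi$ contains all sign changes of the white coordinates of the block. Then $x^*$ is obtained by sorting their absolute values, and the contribution to $\ell(B^*)$ is $[x_j<b<x_i]$. In case (b), it contains only the even sign changes, so after sorting, the smallest value is made negative. The contribution is then $[x_j<b<x_i]+2[b<y]$, where $y$ is the minimum of $x_j$ and the values of the white members of $Z$. Subtracting gives the result.
\end{proof}

\subsection{The simple systems of \cite{Sa}}\label{ss:cases}
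The six situations of \cite{Sa} are the following. In each we record the root $\ga_0$ for which a closed formula is given there.
\[
\begin{array}{llll}
\text{(I)}&\osp(2n+1|2m),&\del_1>\dots>\del_m>\ep_1>\dots>\ep_n>0,&\ga_0=\del_m,\\
\text{(II)}&\osp(2n+1|2m),&\ep_1>\dots>\ep_n>\del_1>\dots>\del_m>0,&\ga_0=\ep_n,\\
\text{(III)}&\osp(2n|2m),\ n\ge2,&\del_1>\dots>\del_m>\ep_1>\dots>\ep_n>0,&\ga_0=2\del_m,\\
\text{(IV)}&\osp(2n|2m),\ n\ge2,&\ep_1>\dots>\ep_n>\del_1>\dots>\del_m>0,&\ga_0=\ep_{n-1}+\ep_n,\\
\text{(V)}&F(3|1),&\Phi_1^+=\{\frac12(\del\pm\ep_1\pm\ep_2\pm\ep_3)\},&\ga_0=\del,\\
\text{(VI)}&G(3),&\Phi_1^+=\{\del,\ \del\pm\ep_i\},&\ga_0=\del.
\end{array}
\]
The missing orbits consist of the roots $\del_i+\del_j$ in (I) and (III), and $\ep_i+\ep_j$ in (II). Write $\om_1,\dots,\om_p$ for the white coordinates and $\pi_1,\dots,\pi_q$ for the black ones. Take $\ga=\om_{p-1}+\om_p$, from which the rest of the orbit is reached by \eqref{R1}. Let $\be_1,\dots,\be_{2q}$ be the list
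\[ \om_p-\pi_1,\ \dots,\ \om_p-\pi_q,\ \om_{p-1}-\pi_1,\ \dots,\ \om_{p-1}-\pi_q . \]
Then our formula reads
\[
u(\la)=e_{\be_1}\cdots e_{\be_{2q}}\;f_{\ga_0}^{[a]}\,f_{\om_{p-1}-\om_p}^{N}\,f_{\ga_0}^{[b]}\;f_{\be_{2q}}\cdots f_{\be_1}v^+,
\]
where $b=\langle\la,h_{\ga_0}\rangle$ and $a=N\langle\ga,h_{\ga_0}\rangle-b$. By Proposition \ref{prop:k}, $k(\la)=0$ for all $\la$ in case (I). In cases (II) and (III), $k(\la)=0$ if $ab\neq0$, while if $ab=0$ it is the number of $\pi_r$ orthogonal to $\la$.

\section{The vectors $\tilde u$ are singular}\label{S3}

\begin{lem}\label{lem:poly}
The recursion of \S\ref{ss:formula} terminates. It defines a polynomial map $\theta_{B,\ga}$ from $H$ to the weight space $U(\n^-)_{-N\ga}$, and $\n^+u(\la)=0$ for all $\la\in H$.
\end{lem}

\begin{proof}
Suppose that $\ga$ is not simple, and let $D$ be adjacent to $B$ across the chosen root $\al$. Since $\ga$ is not a multiple of $\al$, the root $s_\ga\al=\al-\langle\al,h_\ga\rangle\ga$ is negative and not proportional to $\al$. So $\al$ and $s_\ga\al$ give two distinct walls separating $B$ from $s_\ga B$, and the remaining such walls are those separating $D$ from $s_\ga D$. The recursion passes from $(B,\ga)$ to $(w_DD,w_D\ga)$, so it terminates.

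In \eqref{R2}, $u(\la)$ is by induction the image of $v^+$ under a composite
\[ M_B(s_\ga\la)\to M_{B'}(s_\ga\la)\to M_{B'}(\la)\to M_B(\la), \]
and its coordinates are polynomial in $\la$.

In \eqref{R1}, the roots $\al$ and $\ga$ are proportional to roots of the same simple ideal of $\g_0$. So $q$ is a positive integer, and it is even if $\al$ is odd. The right side of \eqref{R1} is a polynomial function on $H$ with values in $U(\n^-)[f^{-1}]$. By Zariski density we may assume that $p$ is a negative odd integer. Then $f_\al^{-p}v^+$ generates a copy of $M(\la)$ in $M(s_\al\la)$, and $f$ is locally nilpotent on the quotient. By induction and \eqref{even}, the vector
\[ y=f_\al^{q-p}\,\theta_{B,s_\al\ga}(s_\al\la)v^+\in M(s_\al\la) \]
is killed by $\n^+$. Its weight $s_\ga\la-\rho$ takes the negative value $p-q-1$ on $h_\al$. By $\mathfrak{sl}_2$ theory its image in the quotient is zero. Hence $y=Xf_\al^{-p}v^+$ with $X\in U(\n^-)$, and $X$ is the right side of \eqref{R1}.
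\end{proof}

Let $\chi$ be the character of $\n_0^-$ with $\chi(f_\al)=1$ for all simple roots $\al$ of $\g_0$, and put $\Gamma(M)=\C_\chi\otimes_{U(\n_0^-)}M$. For every $\la$ we identify $\Gamma(M_B(\la))$ with
\[ E_B=\C_\chi\otimes_{U(\n_0^-)}U(\n_B^-). \]
This space has dimension $d=2^{|\Phi_1^+|}$. A basis is given by the ordered products $f_I$ of the $f_\be$, $\be\in I$, for $I\subset\Phi_1^+(B)$. A homomorphism $M_B(\mu)\to M_B(\la)$ with $v^+\mapsto\theta v^+$ induces the right multiplication $R(\theta)$ on $E_B$.

We will use the following \emph{coefficient rule}. Expand a weight vector $\theta\in U(\n^-)$ in a PBW basis with the even root vectors on the left. For given $I$, at most one basis element of the weight of $\theta$ is a product of $f_I$ with vectors $f_\al$, $\al$ simple for $\g_0$. Its coefficient in $\theta$ is the coefficient of $f_I$ in the class of $\theta$ in $E_B$.

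\begin{lem}\label{lem:faithful}
A singular vector of $M(\la)$ has nonzero image in $\Gamma(M(\la))$. The same holds for Verma modules of $\g_0$.
\end{lem}

\begin{proof}
Put $\fb=\h\oplus\n^+$. The PBW filtration of $M(\la)$ is $\fb$-stable, with associated graded module $S(\g/\fb)\otimes\C_{\la-\rho}$. So the top symbol $F\in S(\g/\fb)$ of a singular vector is an $\n^+$-invariant weight vector. Using the invariant form, regard $F$ as a polynomial map $\n_0^+\to\Lambda(\n_1^-)$. Let $\mathbf e\in\n_0^+$ be the principal nilpotent element corresponding to $\chi$. Its orbit under the even Borel subgroup is dense in $\n_0^+$, and $F$ is semi-invariant, so $F(\mathbf e)\ne0$. The coefficient rule finishes the proof.
\end{proof}

Suppose that $\theta(t)\in U(\n^-)[t]$ is nonzero and of fixed weight, and that $\n^+$ kills $\theta(t)v^+\in M(\la+t\nu)$ for all $t$. If $t^j\theta_j$ is its lowest term, then $\theta_jv^+$ is singular in $M(\la)$. By Lemma \ref{lem:faithful},
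\begin{equation}\label{lowest}
\text{the lowest term of $R(\theta(t))$ is $t^jR(\theta_j)$.}
\end{equation}

If $\al$ is simple for $\g_0$, then $R(f_\al)=1-\ad f_\al$ is unipotent. Its complex powers are therefore defined and are polynomial in the exponent. They are compatible with \eqref{power}, since this is true for large integers $a$. If $\al\in\Pi(B)$ is nonisotropic, then $\al$ or $2\al$ is simple for $\g_0$. So $R(f_\al^{[z]})$ is defined for all $z\in\C$, with inverse $R(f_\al^{[-z]})$.

For an arbitrary chamber $C$ put $M_C(\la)=M_{w_CC}(w_C\la)$ and $E_C=E_{w_CC}$. In particular $M_{s_\ga B}(\la)=M_B(s_\ga\la)$. Let $C'$ be adjacent to $C$ across $\eta\in\Pi(C)$, and put $\al=w_C\eta$. We define
\[ A_{C,C'}(\la):E_{C'}\to E_C \]
to be $R(f_\al^{[p]})$, with $p=\langle\la,h_\eta\rangle$, if $\eta$ is nonisotropic. If $\eta$ is isotropic, we define it by applying $\Gamma$ to the map $M_{C'}(\la)\to M_C(\la)$ of \eqref{odd}.

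These matrices are polynomial in $\la\in\h^*$. Write $\doteq$ for equality up to a nonzero factor independent of $\la$. In the nonisotropic case $A_{C,C'}A_{C',C}=1$, so the determinant is constant. In the isotropic case,
\[ \det A_{C,C'}(\la)\doteq(\la,\eta)^{d/2}. \]
Indeed, let $X$ be a product of root vectors which are negative for both $w_CC$ and $w_CC'$. Then \eqref{odd} sends $Xv^+$ to $Xf_\al v^+$, and sends $Xe_\al v^+$ to a constant times $(\la,\eta)Xv^+$.

A \emph{gallery} is a sequence $G=(C_0,\dots,C_r)$ of successively adjacent chambers. It is \emph{minimal} if it crosses no wall twice. Put $A_G=A_{C_0,C_1}\cdots A_{C_{r-1},C_r}$, and let $n_\be(G)$ be the number of times that $G$ crosses the wall of $\be$. Products over $\be$ below run over the isotropic roots up to sign.

\begin{lem}\label{lem:gallery}
If $C_0=C_r$, then $A_G(\la)\doteq\prod_\be(\la,\be)^{n_\be(G)/2}\cdot\mathrm{id}$.
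\end{lem}

\begin{proof}
It is enough to show that $A_G(\la)$ is a scalar, because the scalar is then determined by the determinant. Fix a dominant $B$, and let $\sigma$ run over the weights $\frac12\sum_{\be\in\Phi_1^+}\pm\be$. By Zariski density we may assume that $\la$ is typical and that every $\la+\sigma$ is integral, regular and dominant for $\g_0$. Then $\la-\rho_C$ is integral for $\g_0$ for all $C$. Hence $\langle\la,h_\eta\rangle$ is a positive integer for every positive nonisotropic root $\eta$, and it is odd if $\eta$ is odd.

It follows that each $A_{C,C'}(\la)$ is invertible, and that either it or its inverse is induced by a homomorphism. A minimal gallery from $B$ to $C$ crosses nonisotropic walls only from the positive side. So it gives a homomorphism $\iota_C:M_C(\la)\to M_B(\la)$ with $\Gamma(\iota_C)$ invertible.

We claim that $\Hom(M_C(\la),M_B(\la))=\C\iota_C$. As a $\g_0$-module, $M_B(\la)$ has a filtration by Verma modules with highest weights $\la+\sigma-\rho_0$, one for each choice of signs (cf. \cite[\S10.4]{M}). Here $\rho_0$ is the Weyl vector of $\g_0$. The highest weight of $M_C(\la)$ is $w_C(\la+\sigma_C)-\rho_0$, where $\sigma_C$ is half the sum of the odd roots positive on $C$. A $\g_0$-singular vector of this weight can occur in a subquotient only if $\la+\sigma\in W(\la+\sigma_C)$. By dominance this forces $\sigma=\sigma_C$. Evaluating at a point of $C$ shows that only one choice of signs gives $\sigma_C$. The claim now follows from the uniqueness of singular vectors for $\g_0$.

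Thus $\Gamma(\iota_C)A_{C,C'}(\la)$ is proportional to $\Gamma(\iota_{C'})$ whenever $C$ and $C'$ are adjacent. Hence $A_G(\la)$ is a scalar.
\end{proof}

Write $A(C,C')=A_G$ for a minimal gallery $G$ from $C$ to $C'$. By Lemma \ref{lem:gallery} this is well defined up to a constant. For an arbitrary gallery $G$ from $C$ to $C'$ we have
\begin{equation}\label{reduce}
A_G(\la)\doteq\prod_\be(\la,\be)^{\lfloor n_\be(G)/2\rfloor}\,A(C,C')(\la).
\end{equation}
The definitions also give
\begin{gather}
\det A(C,C')(\la)\doteq\prod_{\be\text{ separates }C,\,C'}(\la,\be)^{d/2},\label{det}\\
A(wC,wC')(w\la)\doteq A(C,C')(\la)\qquad(w\in W).\label{equiv}
\end{gather}
With $D$ as in the proof of Lemma \ref{lem:poly}, both \eqref{R1} and \eqref{R2} say that
\[ R(\theta_{B,\ga}(\la))=A_{B,D}(\la)\,R\bigl(\theta_{w_DD,w_D\ga}(w_D\la)\bigr)\,A_{s_\ga D,s_\ga B}(\la). \]
By induction the left side is $A_G(\la)$ for a minimal gallery $G$ which does not depend on $N$ or $\la$. So
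\begin{equation}\label{thetaA}
R(\theta_{B,\ga}(\la))\doteq A(B,s_\ga B)(\la)\qquad(\la\in H).
\end{equation}
Together with Lemma \ref{lem:faithful}, this shows that different choices in \S\ref{ss:formula} change $\theta_{B,\ga}$ only by a constant.

We need one more construction. Let $z$ be a point at which exactly the roots of $\Phi_\la$ vanish. For a chamber $C$, let $C_z$ be the chamber containing $z+\epsilon x$, where $x\in C$ and $\epsilon>0$ is small. No root of $\Phi_\la$ separates $C$ from $C_z$. The roots separating $C_z$ from $C'_z$ are the roots of $\Phi_\la$ separating $C$ from $C'$.

\begin{lem}\label{lem:nonzero}
For every $\la\in H$ we have $A(B,B^*)(\la)\ne0$.
\end{lem}

\begin{proof}
Put $C=B_z$ and $C'=(B^*)_z$. By \eqref{reduce}, $A(B,B^*)(\la)$ is a nonzero multiple of $A(B,C)A(C,C')A(C',B^*)$ evaluated at $\la$. The outer factors are invertible by \eqref{det}. So we must show that $A(C,C')(\la)\neq0$.

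A nonisotropic wall separating $C$ from $C'$ is the wall of a root of $\fk$ which lies in $\Phi_\la$ but not in $\Psi$. Such a root is twice an odd root other than $\pm\ga$. This can occur only for $\g=\osp(2n+1|2m)$ and $\fk=\mathfrak{sp}(2m)$. There is at most one such wall: if $\del_i,\del_j\in\Phi_\la$ were both negative on $B^*$, then so would be $\del_i+\del_j\in\Psi$.

By \eqref{equiv} we may assume that $C$ is dominant, provided that we prove $A(C,C')(\nu)\neq0$ for all $\nu\in\h^*$. For dominant $D$, the operator $A(C,D)$ is induced by $v^+\mapsto Pv^+$, where $P$ is the product in some order of the $f_\be$ with $\be\in\Phi^+(C)\setminus\Phi^+(D)$. It is nonzero by the coefficient rule. This settles the case where no nonisotropic wall separates $C$ from $C'$.

In the remaining case $C'=sD$, where $D$ is dominant and $s=s_{\del_m}$. Count the $\ep_j$ which are smaller than $\del_m$ on $C$, and likewise on $D$. Let $r$ be the smaller of the two numbers, attained at $C_0\in\{C,D\}$. The walls separating $C_0$ from $sC_0$ are those of $\del_m$ and $\del_m\pm\ep_j$, $j>n-r$. None of them separates $C$ from $D$, or $sC$ from $sD$. Hence
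\[ A(C,sD)\doteq A(C,sC)A(sC,sD)\quad\text{or}\quad A(C,sD)\doteq A(C,D)A(D,sD), \]
according as $C_0=C$ or $C_0=D$. Suppose that $\langle\nu,h_{\del_m}\rangle=2h+1$ with $h\in\Z_{\ge0}$, and put $Q=\theta_{C_0,\del_m}(\nu)$. Up to a constant independent of $\nu$ and $h$, the operator $A(C,sD)(\nu)$ sends $1$ to the class of $PQ$ or of $QP$.

Put $\be_0=\del_m$, $\be_i=\del_m-\ep_{n+1-i}$ and $\kappa_i=\be_{i-1}-\be_i$. The roots $2\del_m$ and $\kappa_i$ are simple for $\g_0$. By \eqref{R2} we have $Q=Q_r$, where
\[ Q_0=f_{2\del_m}^hf_{\del_m},\qquad Q_i=[e_{\be_i},Q_{i-1}]f_{\be_i}+c_i(\nu,\be_i)Q_{i-1}, \]
and the $c_i$ are constants. Here $Q_i$ involves only negative root vectors of the subalgebra $\osp(2i+1|2)$ on the coordinates $\del_m,\ep_{n+1-i},\dots,\ep_n$, and it has degree at most $h+i+1$. Each term of $[e_{\be_i},Q_{i-1}]$ has exactly one factor involving $\ep_{n+1-i}$. That factor is a multiple of $f_{\kappa_i}$ exactly when it comes from $f_{\be_{i-1}}$. By induction, the top symbol of $Q_r$ contains
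\[ f_{2\del_m}^h\,f_{\kappa_1}\cdots f_{\kappa_r}\,f_{\be_r} \]
with a nonzero coefficient independent of $\nu$ and $h$. No factor of $P$ occurs in $Q$. By the coefficient rule, one matrix entry of $A(C,sD)(\nu)$ is a fixed nonzero constant for all such $\nu$. These $\nu$ are Zariski dense in $\h^*$, so that entry is constant.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\g$, $B$, $\ga$ and $N$ be arbitrary as in \S\ref{ss:formula}, and let $\la\in H$. The polynomial $t\mapsto\theta_{B,\ga}(\la+t\xi)$ vanishes at $t=0$ to order exactly $k(\la)$. Consequently $u(\la)\ne0$ if and only if $k(\la)=0$, and $\tilde u(\la)$ is a singular vector of weight $s_\ga\la-\rho$ for every $\la\in H$. The corresponding homomorphism induces a nonzero multiple of $A(B,B^*)(\la)$ on $E_B$.
\end{thm}

\begin{proof}
Put $\la_t=\la+t\xi$. This weight is fixed by $W_\Psi$, and it is typical for all but finitely many $t$. Let $\eta\in\Psi$, and let $C$ be any chamber. Choose a chamber $D$ with $\eta\in\Pi(D)$. Since $\eta$ is even and $(\la_t,\eta)=0$, we have $A_{D,s_\eta D}(\la_t)=\mathrm{id}$. By \eqref{equiv}, at $\la_t$ we have
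\[ A(C,D)\,A_{D,s_\eta D}\,A(s_\eta D,s_\eta C)\doteq A(C,D)A(D,C), \]
and the right side is a scalar by Lemma \ref{lem:gallery}. By \eqref{reduce}, $A(C,s_\eta C)(\la_t)$ is a scalar. Applying \eqref{reduce} again, $A(C,yC)(\la_t)$ is a scalar for every $y\in W_\Psi$. As $B^*\in W_\Psi s_\ga B$, it follows that
\[ A(B,s_\ga B)(\la_t)=g(t)\,A(B,B^*)(\la_t) \]
for a nonzero rational function $g$.

For isotropic $\be$, the function $(\la_t,\be)$ has a simple zero at $t=0$ if $\be\in\Phi_\la$, and no zero there otherwise. Taking determinants and using \eqref{det} gives
\[ d\cdot\operatorname{ord}_{t=0}g=\tfrac d2\bigl(\ell(s_\ga B)-\ell(B^*)\bigr)=d\cdot k(\la). \]
By Lemma \ref{lem:nonzero}, the lowest term of $A(B,s_\ga B)(\la_t)$ is a nonzero multiple of $t^{k(\la)}A(B,B^*)(\la)$. The theorem follows from \eqref{thetaA} and \eqref{lowest}.
\end{proof}

\section{Homomorphisms between Verma Modules}\label{S4}

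We begin with a criterion for uniqueness. Let $\fl\supset\h$ be the Levi subalgebra attached to a subset of $\Pi(B)$ whose span contains $\ga$. Let $\mathbf e$ be the principal nilpotent element of $\fl_0$ defined as in Lemma \ref{lem:faithful}, and put
\[ \fs=(\n_1^+\cap\fl)\big/[\mathbf e,\n_1^+\cap\fl]. \]

\begin{lem}\label{lem:slice}
We have $\dim\Hom(M(s_\ga\la),M(\la))=1$ for all $\la\in H$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\dim\fs\le1$.
\item[(b)] $\dim\fs=2$, the root $\ga$ is simple for $\g_0$, and there is a simple root $\be$ of $\fl$ such that $(\be,\ga)\ne0$, $\ga-\be$ is a positive root and $\ga+\be$ is not a root.
\end{enumerate}
\end{lem}

\begin{proof}
The weight space $U(\n^-)_{-N\ga}$ lies in $U(\fl)$, so we may assume that $\fl=\g$. Taking top symbols, it suffices to show that the space of $\n^+$-invariants $F\in S(\g/\fb)$ of weight $-N\ga$ has dimension at most one.

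Let $F_j:\n_0^+\to\Lambda^j(\n_1^-)$ be the nonzero component of $F$ of lowest exterior degree. As in Lemma \ref{lem:faithful}, $F_j(\mathbf e)\neq0$. For $y\in\n_1^+$, the component of exterior degree $j-1$ of the equation $yF=0$ says that contraction with $[y,X]$ kills $F_j(X)$ for all $X\in\n_0^+$. So $F_j(\mathbf e)\in\Lambda^j(\fs^*)$. Thus the space of invariants has a filtration whose $j$-th quotient embeds in $\Lambda^j(\fs^*)$. The parity of $j$ is that of the weight $N\ga$. This proves (a).

In (b) we have $j\in\{0,2\}$, and we must exclude $j=0$. Since $\ga$ is simple for $\g_0$, the number $F_0(\mathbf e)$ is the coefficient of $f_\ga^N$ in $F$. The hypotheses imply that $[e_\be,f_\ga]$ is a nonzero multiple of $f_{\ga-\be}$. They also imply that $f_\ga^N$ is the only monomial whose image under $e_\be$ involves $f_\ga^{N-1}f_{\ga-\be}$. Hence $e_\be F=0$ gives $NF_0(\mathbf e)=0$.
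\end{proof}

\begin{thm}\label{thm:hom}
Let $\la\in H$, and let $\varphi:M(s_\ga\la)\to M(\la)$ be the homomorphism defined by $\tilde u(\la)$.
\begin{enumerate}
\item The map $\varphi$ is injective if and only if $\ell(B^*)=0$. When $k(\la)=0$, this means that $(\la,\be)\neq0$ for every positive isotropic root $\be$ such that $s_\ga\be$ is negative.
\item If $\la$ is typical, then $\varphi$ spans $\Hom(M(s_\ga\la),M(\la))$.
\item Let $\theta':H\to U(\n^-)_{-N\ga}$ be a polynomial map such that $\n^+$ kills $\theta'(\nu)v^+\in M(\nu)$ for all $\nu\in H$. Then $\theta'$ is a polynomial multiple of $\theta_{B,\ga}$.
\item If $k(\la)>0$, then every such $\theta'$ vanishes at $\la$, and $\dim\Hom(M(s_\ga\la),M(\la))\ge2$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{thm:main} and \eqref{det}, $\Gamma(\varphi)$ is invertible if and only if $\ell(B^*)=0$. If $\varphi$ is not injective, its kernel contains a singular vector, so $\Gamma(\varphi)$ is not injective by Lemma \ref{lem:faithful}.

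Suppose that $\varphi$ is injective. Both modules are free of rank $d$ over the Ore domain $U(\n_0^-)$, so the cokernel is a torsion module. It has finite length over $\g_0$, and each composition factor is a proper quotient of a Verma module of $\g_0$. The functor $\Gamma$ is right exact and takes such a Verma module to $\C$. By Lemma \ref{lem:faithful} it kills every proper quotient. So $\Gamma$ kills the cokernel, and $\Gamma(\varphi)$ is invertible.

(2) For typical weights the maps \eqref{odd} are isomorphisms, so we may replace $B$ by any dominant chamber. Choose a point in the closure of the dominant Weyl chamber at which exactly the roots in the span of the roots of $\fk$ vanish. Take $B$ with this point in its closure. The corresponding Levi subalgebra has derived algebra $\fk$ or $\osp(1|2m)$. In both cases $\dim\fs\le1$, and Lemma \ref{lem:slice} applies.

(3) If $k(\nu)>0$, then $\nu$ is orthogonal to a root $\eta$ of $\fk$ and to an isotropic root $\be$. The roots $\ga,\eta,\be$ are linearly independent, because $N\neq0$ and $\be$ is not in the span of the roots of $\fk$. By Theorem \ref{thm:main}, the zero set of $\theta_{B,\ga}$ has codimension at least two in $H$. So the coordinates of $\theta_{B,\ga}$ have no common factor. By (2), $\theta'$ is $\theta_{B,\ga}$ times a rational function, which must then be a polynomial.

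(4) The first assertion follows from (3). The vectors of weight $s_\ga\nu-\rho$ killed by $\n^+$ are the solutions of a linear system with coefficients polynomial in $\nu\in H$, and there is a nonzero solution for every $\nu$. If the solution space at $\la$ were one dimensional, Cramer's rule would give a polynomial solution $\theta'$ with $\theta'(\la)\ne0$.
\end{proof}

We now answer the question in \cite[Remark 4.3]{Sa}, using the list in \S\ref{ss:cases}.

\begin{thm}\label{thm:dim}
\begin{enumerate}
\item In each of the cases \textup{(I)--(VI)}, we have $\dim\Hom(M(s_{\ga_0}\la),M(\la))=1$ whenever $\langle\la,h_{\ga_0}\rangle$ is a positive integer, odd if $\ga_0$ is odd.
\item In the cases \textup{(I), (II), (III), (IV)}, let $\ga$ be $\del_1$, $\ep_1$, $2\del_1$, $\ep_1+\ep_2$ respectively. Suppose that there are at least $2r+2$ white and at least $r$ black coordinates. Then there are $N$ and $\la\in H$ such that
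\[ \dim\Hom(M(s_\ga\la),M(\la))\ge r+1. \]
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\fl$ be the smallest Levi subalgebra of the above form having $\ga_0$ as a root. Then $\dim\fs$ is the number of Jordan blocks of $\mathbf e$ on $\n_1^+\cap\fl$.

In (I) and (VI) this space is $\C^{2n+1}$ and $\C^7$, with one block, so Lemma \ref{lem:slice}(a) applies. In (III), (IV) and (V) it is $\C^{2n}$, $\C^2\otimes\C^{2m}$ and the spin module of $\mathfrak{so}(7)$. The block sizes are $(2n-1,1)$, $(2m+1,2m-1)$ and $(7,1)$. In (II) the root vectors for $\ep_n\pm\del_i$ span an $\mathbf e$-stable subspace. Both it and the quotient are single blocks, so $\dim\fs\le2$. In these last four cases the isotropic simple root $\be$ satisfies the conditions of Lemma \ref{lem:slice}(b).

(2) Scale the form so that white coordinates have norm $1$. Choose numbers $a>b>c_1>\dots>c_r>0$, all in $\frac12+\Z$ in case (I) and all in $\Z$ otherwise. Let $\pi_1,\dots,\pi_r$ be distinct black coordinates. Take $\la$ with
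\[ (\la,\om_1)=a,\quad(\la,\om_2)=b,\quad(\la,\om_{2i+1})=-(\la,\om_{2i+2})=(\la,\pi_i)=c_i\quad(1\le i\le r), \]
and with generic remaining coordinates. Then $N=\langle\la,h_\ga\rangle$ is as in \S\ref{ss:formula}. The positive roots in $\Phi_\la$ are
\[ \be_i=\om_{2i+1}-\pi_i,\qquad\be_i'=\om_{2i+2}+\pi_i,\qquad\eta_i=\be_i+\be_i'. \]
They are all fixed by $s_\ga$. Put $C=B_z$ as before Lemma \ref{lem:nonzero}, so that all $\be_i,\be_i'$ lie in $\Pi(C)$. No root of $\Phi_\la$ separates any two of $B$, $C$ and $s_\ga B$. Hence $A(B,C)(\la)$ and $A(C,s_\ga B)(\la)$ are invertible, and $u(\la)$ induces a nonzero multiple of their product.

We denote images under $w_C$ by a bar, and define operators on $E_C$ by
\[ T_0=\mathrm{id},\qquad T_i=R\bigl(f_{\bar\eta_i}^{-1}f_{\bar\be_i'}f_{\bar\be_i}\bigr)\quad(1\le i\le r). \]
This makes sense because $\bar\eta_i$ is simple for $\g_0$. Applying these operators to $1$ shows that they are linearly independent. It therefore suffices to construct, for each $i\geq1$, a homomorphism $M(s_\ga\la)\to M(\la)$ which induces a nonzero multiple of
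\begin{equation}\label{target}
A(B,C)(\la)\;T_i\;A(C,s_\ga B)(\la).
\end{equation}

Fix $i$, put $j=2i+1$, and drop the index from $c_i,\be_i,\be_i',\eta_i$. Let $\sigma=\om_1+\om_{j+1}$. Let $\tau$ be $\om_j$ in (I) and (II), $2\om_j$ in (III), and $\om_2+\om_j$ in (IV). The roots $\sigma$ and $\tau$ are orthogonal. Put
\[ w=s_\sigma s_\tau,\qquad\la(t)=\la+t(\om_{j+1}-\om_1). \]
The values of $\la(t)$ on $h_\sigma$ and $h_\tau$ are positive integers independent of $t$, and the second is odd in case (I). So the vectors $u$ for $\sigma$ and $\tau$ give a polynomial family of homomorphisms
\[ \Theta(t):M(w\la(t))\to M(s_\tau\la(t))\to M(\la(t)). \]
It induces $A(B,s_\tau B)A(s_\tau B,wB)$ at $\la(t)$, up to a constant.

All white coordinates precede all black ones. So for $y$ in the Weyl group of $\fk$, an isotropic root separates $B$ from $yB$ exactly when its white coordinate is negative on $yB$. The reflections $s_\sigma$ and $s_\tau$ change the signs of different white coordinates. By \eqref{reduce} we get $\Gamma(\Theta(t))\doteq A(B,wB)(\la(t))$. The roots of $\Phi_\la$ separating $B$ from $wB$ are $\pm\be,\pm\be',\pm\eta$, so $(wB)_z=s_\eta C$. Hence, at $\la(t)$,
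\[ \Gamma(\Theta(t))=g(t)\,A(B,C)\,A(C,s_\eta C)\,A(s_\eta C,wB), \]
where $g$ is a rational function which is regular and nonzero at $t=0$. The two outer matrices are invertible at $t=0$.

We compute the middle factor. If $p=\langle\nu,h_\eta\rangle$ is a positive integer, \eqref{R2} gives
\[ \theta_{\bar C,\bar\eta}(\bar\nu)v^+=e_{\bar\be}f_{\bar\eta}^pf_{\bar\be}v^+=\bigl(c'p\,f_{\bar\eta}^{p-1}f_{\bar\be'}f_{\bar\be}+c''(\nu,\be)f_{\bar\eta}^p\bigr)v^+ \]
with nonzero constants $c',c''$. By \eqref{thetaA} and Zariski density, $A(C,s_\eta C)(\nu)$ is, up to a constant, right multiplication by the expression in parentheses for all $\nu$. At $\nu=\la(t)$ we have $p=t$ and $(\nu,\be)=0$. So the lowest term of the middle factor is a nonzero multiple of $tT_i$. By \eqref{lowest}, the lowest term of $\Theta(t)$ gives a homomorphism $M(w\la)\to M(\la)$ inducing a nonzero multiple of
\begin{equation}\label{half}
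A(B,C)(\la)\;T_i\;A(s_\eta C,wB)(\la).
\end{equation}

It remains to pass from $w\la$ to $s_\ga\la$. In (I)--(III), the coordinates of $w\la$ in positions $1,j,j+1$ are $(c,-c,-a)$. We reflect in $\om_j-\om_{j+1}$ and then in $\om_1-\om_j$; the relevant values on coroots are $a-c$ and $a+c$. In (IV), the coordinates in positions $1,2,j,j+1$ are $(c,-c,-b,-a)$. We reflect in $\om_1-\om_j$ and then in $\om_2-\om_{j+1}$; the values are $b+c$ and $a-c$.

In every case these values are positive integers, and the two reflections composed with $w$ give $s_\ga s_\eta$. Since $s_\eta\la=\la$, we obtain a homomorphism $M(s_\ga\la)\to M(w\la)$. The galleries involved cross no isotropic wall, so it induces a nonzero multiple of $A(wB,s_\eta s_\ga B)(\la)$. By \eqref{reduce} and \eqref{equiv},
\[ A(s_\eta C,wB)(\la)\,A(wB,s_\eta s_\ga B)(\la)\doteq A(s_\eta C,s_\eta s_\ga B)(\la)\doteq A(C,s_\ga B)(\la). \]
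Composing with \eqref{half} gives \eqref{target}.
\end{proof}

\begin{rem}
By Theorem \ref{thm:dim}(1), each of the six vectors of \cite[\S2]{Sa} is a nonzero multiple of our $u(\la)$. By Theorem \ref{thm:hom}(4) and \S\ref{ss:cases}, there can be no such formula for $\ep_i+\ep_j$ in case (II) or for $\del_i+\del_j$ in case (III). Indeed, no element of $U(\g)$ applied to $v^+$ gives a nonzero singular vector of weight $s_\ga\la-\rho$ for all $\la\in H$.
\end{rem}

\begin{rem}
We have not determined $\dim\Hom(M(s_\ga\la),M(\la))$ for every $\la$. The weights in Theorem \ref{thm:dim}(2) have $k(\la)=0$, so the converse of the dimension statement in Theorem \ref{thm:hom}(4) is false. In all our examples of dimension greater than one, $\la$ is orthogonal to an even root. We do not know whether this is necessary.
\end{rem}

\end{document}
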